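\documentclass[12pt,fleqn]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\imp}{\rightarrow}
\newcommand{\sand}{\mathbin{\&}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Luk}{\mbox{\normalfont\L}}
\newcommand{\Go}{\mathrm{G}}
\newcommand{\Log}{\mathbf{L}}
\newcommand{\Lfin}{\mathbf{L}_{\mathrm{fin}}}
\newcommand{\MTL}{\mathbf{MTL}\forall}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\In}{\mathit{In}}
\newcommand{\Tile}{\mathit{Tile}}
\newcommand{\Grid}{\mathit{Grid}}

\begin{document}

\title{Algorithmic properties of monadic fuzzy predicate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
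  We show that, with two individual variables and a single monadic
  predicate letter, {\L}ukasiewicz predicate logic is
  $\Pi^0_1$-complete, product logic is $\Pi^1_1$-complete, and the
  superintuitionistic logic $\mathbf{QLC}$ is $\Sigma^0_1$-complete.
  With two variables and two monadic letters, the logic of a class of
  MTL-chains is decidable if, and only if, the sizes of the chains
  have a finite bound.  In particular, the monadic fragment of the
  G\"odel logic of $\Go_\uparrow$ is undecidable.
\end{abstract}

\section{Introduction}

The classical predicate logic $\mathbf{QCl}$ becomes decidable if we
allow only monadic predicate letters~\cite{Lowenheim15} or only two
individual variables~\cite{Mortimer75}.  Both facts remain true when
the two truth values are replaced with finitely many.  Fuzzy predicate
logics~\cite{Hajek98} have infinitely many linearly ordered truth
values, and they can be much harder than $\mathbf{QCl}$.  Over the
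real unit interval, G\"odel logic is $\Sigma^0_1$-complete, but
{\L}ukasiewicz logic is not recursively
enumerable~\cite{Scarpellini62}, being
$\Pi^0_2$-complete~\cite{Ragaz81}, and product logic is not even
arithmetical~\cite{Montagna01}.  One would like to know, therefore,
whether the classical restrictions on the language make these logics
decidable.

The decision problem for monadic fuzzy logics was investigated by
H\'ajek~\cite{Hajek02}, who left open, in particular, whether validity
in monadic {\L}ukasiewicz logic is decidable (for a survey,
see~\cite{HMN11}).  Earlier, Ragaz~\cite{Ragaz83} had proved that
satisfiability in this logic, which is not the dual of validity, is
undecidable with four monadic letters.  Undecidability of validity in
monadic {\L}ukasiewicz logic and some related logics has been
announced by F.~Bou.  We know of no published proof, and we claim no
priority for undecidability without bounds on the numbers of variables
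and letters.  Baaz, Ciabattoni, and Ferm\"uller~\cite{BCF07} proved
undecidability of the monadic fragments of all infinite-valued G\"odel
logics except the logic of $\Go_\uparrow$, which they left open.

G\"odel logics extend the logic $\mathbf{QLC}$ of linear
intuitionistic Kripke frames.  The undecidability results for
two-variable superintuitionistic logics in~\cite{KKZ05,RSh19} do not
reach $\mathbf{QLC}$.  Rybakov~\cite{Rybakov25} proved that
$\mathbf{QLC}$ and G\"odel logic are undecidable with two variables,
using a binary letter and infinitely many monadic ones.  On the other
hand, the one-variable fragments of {\L}ukasiewicz logic, G\"odel
logic, and $\mathbf{QLC}$ are
decidable~\cite{Rutledge59,CMRR17,CMRT22}.

Here, we solve the decision problem for the monadic fragment, and for
the two-variable fragment, of the logic of an arbitrary class of
MTL-chains: either fragment is decidable only if the sizes of the
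chains have a finite bound (Theorem~\ref{thr:dichotomy}).  For the
principal logics, we determine the exact complexity of validity under
both restrictions at once:
\begin{center}
\begin{tabular}{lll}
  \hline
  two variables and & one monadic letter & two monadic letters\\
  \hline
  {\L}ukasiewicz logic & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
  product logic & $\Pi^1_1$-complete & $\Pi^1_1$-complete\\
  logic of all continuous t-norms & $\Pi^1_1$-complete & $\Pi^1_1$-complete\\
  G\"odel logic & decidable & $\Sigma^0_1$-complete\\
  logic of $\Go_\uparrow$ & decidable & $\Pi^0_1$-complete\\
  $\mathbf{QLC}$ & $\Sigma^0_1$-complete & $\Sigma^0_1$-complete\\
  \hline
\end{tabular}
\end{center}
We also strengthen Ragaz's theorem on satisfiability from four letters
to one letter and two variables.

Our method comes from the work of Rybakov and
Shkatov~\cite{RSh23,RSh21} on the modal logics $\mathbf{QK4.3}$ and
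$\mathbf{QS4.3}$.  A linear frame has no side branches in which to
store information, so they store it along the order.  They describe a
tiling with two variables, simulate binary letters by positions in the
frame, and replace the monadic letters with a single one, read at
fixed distances from a marker.  We do this along the chain of truth
values.  The new difficulty is that we have no classical negation, and
that a refutation of a formula guarantees equalities between truth
values only up to an error, which must not be allowed to accumulate.
Lemma~\ref{lem:transfer} removes this difficulty for all chains at
once.  Several other ingredients have antecedents.  Comparisons of
truth values serve as binary relations in~\cite{BCF07}.  Formulas
forcing predicates to be nearly two-valued occur in proofs of Ragaz's
$\Pi^0_2$-completeness theorem~\cite[\S6.3]{Hajek98}.
Order-preserving matchings are used in undecidability proofs for
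classical two-variable logics with orders~\cite{BDMSS11,SZ12}.
Section~\ref{sec:product} is akin to Halpern's theorem on Presburger
arithmetic with a unary predicate~\cite{Halpern91}.

Section~\ref{sec:prelim} contains definitions, and
Section~\ref{sec:transfer} the simulation of classical formulas.
Sections~\ref{sec:luk}--\ref{sec:qlc} treat, in turn, {\L}ukasiewicz
logic, product logic, logics of arbitrary chains, and $\mathbf{QLC}$.
Section~\ref{sec:discussion} lists remaining questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Logics}

Formulas are built from predicate letters and individual variables
using $\bot$, $\wedge$, $\vee$, $\sand$, $\imp$, $\forall$, and
$\exists$.  There is no equality, and there are no constants or
function symbols.  We write $\varphi\leftrightarrow\psi$ for
$(\varphi\imp\psi)\wedge(\psi\imp\varphi)$ and $\varphi^n$ for
$\varphi\sand\dots\sand\varphi$ with $n\geqslant 1$ factors.  Let
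$\Lan_1$ be the set of sentences containing no variables other than
$x$ and $y$ and no predicate letters other than a monadic letter $P$.
Let $\Lan_2$ be defined likewise, with monadic letters $P$ and $Q$.
Neither language has proposition letters.

An \emph{MTL-chain}, or simply a \emph{chain}, is a linearly ordered
set with the least element $0$ and the greatest element $1$, a
commutative monoid operation $\cdot$ with unit $1$, and an operation
$\imp$ such that $ab\leqslant c$ if, and only if,
$a\leqslant b\imp c$.  In every chain, multiplication is monotone and
distributes over existing suprema, $a\imp b=1$ is equivalent to
$a\leqslant b$, and
\begin{equation}
  \label{eq:res}
  (a\imp b)(b\imp c)\leqslant a\imp c,\qquad
  (a\imp b)(a'\imp b')\leqslant aa'\imp bb'.
\end{equation}

A \emph{model} over a chain $\mathfrak{A}$ consists of a non-empty
domain $D$ and a map $D^n\to\mathfrak{A}$ for every $n$-ary letter.
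The value $\val{\varphi}$ of a formula with parameters from $D$ is
computed by reading $\bot,\wedge,\vee,\sand,\imp,\forall,\exists$ as
$0,\min,\max,\cdot,\imp,\inf,\sup$.  As usual, we admit only models in
which all the required infima and suprema exist.  For a class
$\mathfrak{C}$ of chains, $\Log(\mathfrak{C})$ is the set of sentences
with value $1$ in all models over chains from $\mathfrak{C}$.  The set
$\Lfin(\mathfrak{C})$ is defined likewise, using only models with
finite domains.

The logic of all chains is $\MTL$.  The logics of all BL-chains,
MV-chains, product chains, and G\"odel chains are
$\mathbf{BL}\forall$, $\textbf{\L}\forall$, $\mathbf{\Pi}\forall$, and
$\mathbf{G}\forall$.  These five logics are recursively
axiomatizable~\cite{Hajek98,EG01}.

A \emph{continuous t-norm} is a chain on the real interval $[0,1]$
with continuous multiplication.  The main examples are $\Luk$, with
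multiplication $\max(0,a+b-1)$; $\Pi$, with the usual multiplication;
and $\Go$, with multiplication $\min$.  By {\L}ukasiewicz, product,
and G\"odel logic we mean $\Log(\Luk)$, $\Log(\Pi)$, and $\Log(\Go)$;
the last coincides with $\mathbf{G}\forall$~\cite{Hajek98}.  The chain
$\Go_\uparrow$ is the subchain
$\{1-1/n : n\geqslant 1\}\cup\{1\}$ of $\Go$.

Every continuous t-norm satisfies $a(a\imp b)=\min(a,b)$.  By the
Mostert--Shields theorem~\cite{MS57}, \cite[\S2.1]{Hajek98}, it has a
family of disjoint open intervals, called \emph{components}, such that
multiplication on the closure of each component is isomorphic to that
of $\Luk$ or $\Pi$, and $ab=\min(a,b)$ unless $a$ and $b$ lie in the
same component.  If $b<a$ lie in the same component, then $a\imp b$ is
computed within it.

\subsection{Tilings}

A \emph{tile set} is a list $T=(t_1,\dots,t_s)$, where $s\geqslant 2$,
of unit squares with coloured edges.  Let $H(k)$ be the set of $l$
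such that the right colour of $t_k$ is the left colour of $t_l$, and
let $V(k)$ be the set of $l$ such that the top colour of $t_k$ is the
bottom colour of $t_l$.  A \emph{tiling} of $\nat\times\nat$, or of a
rectangle, is a map $f$ into $\{1,\dots,s\}$ such that
$f(i+1,j)\in H(f(i,j))$ and $f(i,j+1)\in V(f(i,j))$ whenever the cells
involved exist.

We call $T$ \emph{blocked} if no tiling of $\nat\times\nat$ has
$f(0,0)=2$.  We call $T$ \emph{closed} if all edges of $t_1$ are white
and some finite rectangle has a tiling with a white boundary and with
$t_2$ in the lower left corner.  Suppose that this rectangle has width
$m$ and $N$ cells.  Listing its tiles row by row and appending $t_1$,
we obtain indices $k_0,\dots,k_N$ such that $k_0=2$, $k_N=1$, and
\begin{equation}
  \label{eq:list}
  k_{\min(i+1,N)}\in H(k_i),\qquad k_{\min(i+m,N)}\in V(k_i)
  \qquad (0\leqslant i\leqslant N).
\end{equation}

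The next two lemmas are standard; we prove them in the form we need.

\begin{lemma}
  \label{lem:machine}
  Given a deterministic Turing machine, started on the empty tape, we
  can compute a tile set that is closed if the machine accepts, and
  that is blocked if, and only if, the machine rejects.
\end{lemma}

\begin{proof}
  We may assume that the tape is one-way infinite and that cell $0$,
  and no other cell, always holds the symbol $\triangleright$.  The
  head starts there in state $p_0$, moves at every step, and never
  leaves the tape.  The machine halts only in the states
  $p_{\mathrm{acc}}$ and $p_{\mathrm{rej}}$, and accepts only on cell
  $0$.  Let $\Gamma$ be its alphabet, $\square$ the blank, and
  $\triangleleft$ a new symbol.  Writing tiles as (left, bottom,
  right, top) and white as $\circ$, we take
  $t_1=(\circ,\circ,\circ,\circ)$ and the following tiles:
  \begin{itemize}
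  \item initial: $t_2=(\circ,\circ,I,p_0{\triangleright})$,
    $(I,\circ,I,\square)$, and $(I,\circ,\circ,\triangleleft)$;
  \item copying: $(\circ,a,\circ,a)$, for
    $a\in\Gamma\cup\{\triangleleft\}$;
  \item sending: $(\circ,pa,p'R,b)$ for each instruction
    $pa\mapsto p'bR$, and $(p'L,pa,\circ,b)$ for each instruction
    $pa\mapsto p'bL$;
  \item receiving: $(pR,a,\circ,pa)$ for
    $a\in\Gamma\setminus\{\triangleright\}$, and $(\circ,a,pL,pa)$ for
    $a\in\Gamma$, where $p$ is any state;
  \item final: $(\circ,p_{\mathrm{acc}}{\triangleright},E,\circ)$,
    $(E,\triangleleft,\circ,\circ)$, and $(E,a,E,\circ)$ for
    $a\in\Gamma\setminus\{\triangleright\}$.
  \end{itemize}
  An accepting run gives a rectangle with a white boundary, which
  extends by copies of $t_1$ to a tiling of $\nat\times\nat$.  An
  infinite run gives a tiling of $\nat\times\nat$ without
  $\triangleleft$.

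  Conversely, consider a tiling with $t_2$ at the origin.  The top
  edges of row $0$ spell the initial configuration, either in full or
  up to a first $\triangleleft$; in the latter case we ignore the
  columns to the right of it.  Suppose that the top edges of a row
  spell a non-halting configuration.  In the next row, the first tile
  has a white left edge, and the tile above $\triangleleft$, if any,
  has a white right edge.  Hence this row has no final tiles.  It has
  one sending tile, one matching receiving tile, and copying tiles
  elsewhere, so its top edges spell the next configuration.  No tile
  has $p_{\mathrm{rej}}$ on its bottom edge, so the machine does not
  reject.
\end{proof}

\begin{lemma}
  \label{lem:separation}
  Let $S$ be a set of sentences, and let $T\mapsto\varphi_T$ be a
  computable map such that $\varphi_T\in S$ if $T$ is blocked and
  $\varphi_T\notin S$ if $T$ is closed.  Then $S$ is undecidable.  If
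  $S$ is in $\Sigma^0_1$ or in $\Pi^0_1$, then it is complete for that
  class.
\end{lemma}

\begin{proof}
  Let $S$ and $U\subseteq\nat$ be in $\Sigma^0_1$.  By the recursion
  theorem, we can compute from $n$ a machine that constructs its own
  tile set $T$ and enumerates $U$ and $S$ in parallel.  It rejects if
  it first finds $n\in U$, and accepts if it first finds
  $\varphi_T\in S$.  It cannot accept, since then $T$ would be closed.
  It follows that $n\in U$ if, and only if, $\varphi_T\in S$.  Thus
  $S$ is $\Sigma^0_1$-complete; in particular, no such $S$ is
  decidable.  If $S$ is in $\Pi^0_1$, enumerate its complement and
  interchange acceptance and rejection.
\end{proof}

\section{Simulation of classical formulas}
\label{sec:transfer}

Let $\Theta$ be a finite set of formulas in the variables $x,y$ in
which $y$ is not free.  We call its members \emph{terms}.  Throughout,
if $\alpha(x)$ is an expression in which $y$ is not free, then
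$\alpha(y)$ is obtained by interchanging all occurrences of $x$
and~$y$.

A \emph{comparison formula} over $\Theta$ is a classical formula built
from atoms $\alpha(u)\preceq\beta(u')$, where $\alpha,\beta\in\Theta$
and $u,u'\in\{x,y\}$, using $\neg$, $\wedge$, $\vee$, $\Rightarrow$,
and quantifiers on $x$ and $y$.  We write $a\approx b$ for
$a\preceq b\wedge b\preceq a$, and $a\prec b$ for $\neg(b\preceq a)$.
An \emph{interpretation} consists of a non-empty set $D$, over which
the variables range, a preordered set $(W,\preceq)$, and a map
$D\to W$ for each term.  A model over a chain supplies $D$, the maps,
and the set
\[
  W=\{\val{\alpha(d)} : \alpha\in\Theta,\ d\in D\},
\]
so every preorder on this set gives an interpretation.

Fix a sentence $q$.  To obtain the formula $A^\circ$ from a comparison
formula $A$, put $A$ into negation normal form and replace its
literals as follows:
\[
  (\alpha\preceq\beta)^\circ=(\alpha\imp\beta)\vee q,\qquad
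  (\neg(\alpha\preceq\beta))^\circ=(\alpha\imp\beta)\imp q.
\]
For a comparison sentence $A$, define
\[
  \mathit{Dec}=\bigwedge_{\alpha,\beta\in\Theta}\forall x\forall y\,
  \bigl(\alpha(x)\preceq\beta(y)\vee\neg(\alpha(x)\preceq\beta(y))\bigr),
\]
\[
  A^\ast=\bigl((A\wedge\mathit{Dec})^\circ\bigr)^3\imp q.
\]
Although $\mathit{Dec}$ is classically trivial, its translation is
not.  It says that two values are either close together or far apart,
and this stops errors from accumulating.

\begin{lemma}
  \label{lem:transfer}
  Consider a model over a chain.
  \begin{enumerate}
  \item[\textup{(a)}] Suppose that $\val{A^\ast}<1$.  For $a,b\in W$,
    let $a\preceq b$ mean that $(a\imp b)^3>\val{q}$.  Then $\preceq$
    is a preorder containing $\leqslant$, and $A$ is true under it.
    Moreover, if $a\preceq b$ and $a'\preceq b'$, then
    $\max(a,a')\preceq\max(b,b')$ and, provided $aa',bb'\in W$, also
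    $aa'\preceq bb'$.
  \item[\textup{(b)}] Suppose that $\val{q}<1$, that
    $a\imp b\leqslant\val{q}$ for all $b<a$ in $W$, and that $A$ is
    true under $\leqslant$.  Then $\val{A^\ast}<1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $F$ be the set of elements $a$ of the chain with
  $a^3>\val{q}$.  It is upward closed and, by assumption, contains
  $\val{A^\circ}$ and $\val{\mathit{Dec}^\circ}$.  Hence $1\in F$, and
  $\preceq$ contains $\leqslant$.  Clearly, $\val{q}\notin F$.

  A product of three elements lies between the cubes of the least and
  of the greatest of them.  This has two consequences.  First, a
  product of three elements of $F$ exceeds $\val{q}$.  Second, if
  $\sup_i a_i\in F$, then some $a_i$ is in $F$.  Indeed, otherwise
  $a_ia_ja_k\leqslant\val{q}$ for all $i,j,k$, and distributivity
  gives $(\sup_i a_i)^3\leqslant\val{q}$.

  Let $a,b\in W$, and suppose that $a\imp b\geqslant ee'$ for some
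  $e,e'\in F$.  Then
  $ee'\cdot((a\imp b)\imp\val{q})\leqslant\val{q}$, so
  \begin{equation}
    \label{eq:gap}
    (a\imp b)\imp\val{q}\notin F.
  \end{equation}
  Since $\val{\mathit{Dec}^\circ}\in F$, one of $a\imp b$, $\val{q}$,
  and $(a\imp b)\imp\val{q}$ is in $F$.  Therefore $a\imp b\in F$,
  that is, $a\preceq b$.  Together with~\eqref{eq:res}, this proves
  transitivity and the claim about products.  The claim about maxima
  holds for every preorder containing $\leqslant$.

  It remains to show, by induction on a comparison formula $B$ in
  negation normal form with parameters from $D$, that
  $\val{B^\circ}\in F$ implies the truth of $B$.  For atoms, use
  $\val{q}\notin F$.  For negated atoms, note that $a\preceq b$
  implies~\eqref{eq:gap}, with $e=a\imp b$ and $e'=1$.  The cases of
  $\wedge$, $\vee$, and $\forall$ are immediate, and the case of
  $\exists$ is the property of suprema proved above.

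  (b) The translation of every true literal has value $1$.  By
  induction, so does the translation of every true comparison formula.
  Hence $\val{A^\ast}=\val{q}<1$.
\end{proof}

From now on, we omit the sign $\val{\cdot}$ when the model is clear,
and write $[a]$ for the $\approx$-class of $a$.

\section{{\L}ukasiewicz logic}
\label{sec:luk}

\subsection{Description of a grid with a single letter}

Let $T=(t_1,\dots,t_s)$ be a tile set, and put
\[
  K=s+4,\qquad q=\exists x\,P(x).
\]
The value of $q$ is our unit of distance along the chain.  A cell is
marked by two values of $P$ at distance $1$, and its tile $t_k$ is
recorded by a third value, at distance $k+2$ from the first.

A \emph{polynomial} is an expression built with $\sand$ and $\vee$
from a placeholder $\xi$ and sentences of $\Lan_1$, which are treated
as indivisible.  Let $h$ and $v$ be polynomials that \emph{commute},
i.e., $h(v(P(x)))$ and $v(h(P(x)))$ have the same values in every
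model.  Let $\Theta$ consist of the formulas $g(\alpha)$, where
\[
  \alpha\in\Theta_0=\{P(x),\ h(P(x)),\ v(P(x))\}
\]
and $g$ is a subpolynomial of $h$, of $v$, or of $\xi\sand q^i$ with
$1\leqslant i\leqslant K$.  For $\beta\in\Theta$, $\alpha\in\Theta_0$,
and $1\leqslant k\leqslant s$, define the comparison formulas
\begin{align*}
  \In(\beta)&=\exists y\,(P(y)\approx\beta(x));\\
  \Tile_k(\alpha)&=\In(\alpha)\wedge\In(\alpha\sand q)\wedge
    \In(\alpha\sand q^{k+2})\wedge
    \bigwedge_{1\leqslant l<k}\neg\In(\alpha\sand q^{l+2});\\
  \Grid(h,v)&=\forall x\bigwedge_{k=1}^s\Bigl(\Tile_k(P(x))\Rightarrow{}\\
  &\qquad\qquad
    \bigvee_{l\in H(k)}\Tile_l(h(P(x)))\wedge
    \bigvee_{l\in V(k)}\Tile_l(v(P(x)))\Bigr).
\end{align*}
For a given $\alpha$, the formulas $\Tile_k(\alpha)$ are mutually
exclusive.

\begin{lemma}
  \label{lem:grid}
  Suppose that $\Grid(h,v)$ is true under a preorder given by
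  Lemma~\textup{\ref{lem:transfer}(a)}.  Let $C$ be the set of classes
  $[P(d)]$ such that $d$ satisfies $\Tile_k(P(x))$ for some $k$.  Then
  this $k$ depends only on the class; call it the index of the class.
  The rules
  \[
    \hat h[P(d)]=[h(P(d))],\qquad \hat v[P(d)]=[v(P(d))]
  \]
  define maps $C\to C$.  For every $e\in C$, assigning to $(i,j)$ the
  index of $\hat h^i\hat v^j e$ gives a tiling of $\nat\times\nat$.
\end{lemma}

\begin{proof}
  Suppose that $P(d')\approx\alpha(d)$, where $\alpha\in\Theta_0$.  By
  Lemma~\ref{lem:transfer}(a) and induction on $g$,
  \begin{equation}
    \label{eq:cong}
    g(P(d'))\approx g(\alpha(d))
  \end{equation}
  for every $g$ used in the definition of $\Theta$.  Consequently,
  $d'$ satisfies $\Tile_k(P(x))$ if, and only if, $d$ satisfies
  $\Tile_k(\alpha)$.  Taking $\alpha=P(x)$, we see that the index,
  $\hat h$, and $\hat v$ do not depend on representatives.

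  Let $[P(d)]$ have index $k$.  Then $d$ satisfies $\Tile_l(h(P(x)))$
  for some $l\in H(k)$.  The first conjunct of this formula gives $d'$
  with $P(d')\approx h(P(d))$.  Thus $\hat h[P(d)]=[P(d')]$ is in $C$
  and has index $l$.  By~\eqref{eq:cong},
  \[
    \hat v\hat h[P(d)]=[v(P(d'))]=[v(h(P(d)))].
  \]
  Symmetrically, $\hat v[P(d)]$ is in $C$, its index is in $V(k)$, and
  $\hat h\hat v[P(d)]=[h(v(P(d)))]$.  So $\hat h$ and $\hat v$
  commute, and the last claim follows.
\end{proof}

\subsection{Reduction from the tiling problem}

An element $c<1$ of a chain is \emph{$n$-regular} if
$c^i\imp c^j=c^{j-i}$ whenever $0\leqslant i\leqslant j\leqslant n$,
where $c^0=1$.  In this case $c^0>c^1>\dots>c^n$.  A class of chains
is \emph{rich} if, for every $n$, one of its members has an
$n$-regular element.  Every continuous t-norm other than $\Go$ forms a
rich class on its own: choose a component, and take $c$ in it so close
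to the upper end that $c^n$ is still in the component.

Define the sentences
\begin{align*}
  \mu&=\forall x\,P(x), &
  \lambda&=\forall x\,\bigl(P(x)\vee(P(x)\imp\mu)\bigr),\\
  r&=\lambda^2\imp\mu, &
  z&=q^3\imp\lambda,
\end{align*}
and the polynomials
\[
  h=(\xi\sand q^K)\vee z,\qquad v=(\xi\sand r)\vee z.
\]
In the intended model, $r$ is the length of a row and $z$ is the
position of the last cell.  The polynomials commute, since both
compositions send $a$ to $\max(aq^Kr,z)$.  Put
\[
  A_T=\exists x\,\Tile_2(P(x))\wedge\Grid(h,v).
\]
The sentence $A_T^\ast$ belongs to $\Lan_1$ and is computable from
$T$.

\begin{lemma}
  \label{lem:one}
  If $T$ is blocked, then $A_T^\ast\in\MTL$.  If $T$ is closed and
  $\mathfrak{C}$ is rich, then $A_T^\ast\notin\Lfin(\mathfrak{C})$.
\end{lemma}

\begin{proof}
  If $\val{A_T^\ast}<1$ in some model, then
  Lemmas~\ref{lem:transfer}(a) and~\ref{lem:grid} give a tiling of
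  $\nat\times\nat$ with $t_2$ at the origin.  This proves the first
  claim.

  Let $T$ be closed, with $m$ and $k_0,\dots,k_N$ as
  in~\eqref{eq:list}.  Put
  \[
    Y=\{Ki+1,\ Ki+2,\ Ki+k_i+3 : 0\leqslant i\leqslant N\}.
  \]
  The greatest element of $Y$ is $n_1=KN+4$.  Let $n_2=2n_1+Km$ and
  $D=Y\cup\{n_2\}$.  Choose a chain in $\mathfrak{C}$ with a
  $3n_2$-regular element $c$, and define a model on $D$ by
  $\val{P(j)}=c^j$.

  In this model, $q=c$ and $\mu=c^{n_2}$.  The formula
  $P(j)\vee(P(j)\imp\mu)$ has value $c^{\min(j,\,n_2-j)}$, which is
  $c^j$ for $j\in Y$ and $1$ for $j=n_2$.  Therefore
  \[
    \lambda=c^{n_1},\qquad r=c^{Km},\qquad z=c^{KN+1}.
  \]
  Every value of a term is $c^j$ with $j\leqslant 3n_2$, so
  $a\imp b\leqslant c$ for all $b<a$ in $W$.  By
  Lemma~\ref{lem:transfer}(b), it suffices to check that $A_T$ is true
  under $\leqslant$.

  Since $1\leqslant k_i\leqslant K-4$, the only pairs of consecutive
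  numbers in $D$ are $Ki+1,Ki+2$.  Hence $\Tile_k(\alpha)$ holds
  exactly when the value of $\alpha$ is $c^{Ki+1}$ for some
  $i\leqslant N$ with $k_i=k$.  The polynomials $h$ and $v$ send
  $c^{Ki+1}$ to $c^{K\min(i+1,N)+1}$ and $c^{K\min(i+m,N)+1}$,
  respectively.  So $A_T$ follows from $k_0=2$ and~\eqref{eq:list}.
\end{proof}

For upper bounds we use the following well-known observation.

\begin{lemma}
  \label{lem:finite}
  Validity of monadic sentences, and of two-variable sentences, over a
  finite chain is decidable, uniformly in the chain.
\end{lemma}

\begin{proof}
  For each letter $R$ and each truth value $a$, introduce a classical
  letter of the same arity saying that $R$ has value $a$.  By
  induction, the statement $\val{\varphi}=a$ is expressed by a
  classical formula with the same variables as $\varphi$.  So validity
  reduces to the monadic, respectively the two-variable, fragment of
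  $\mathbf{QCl}$.
\end{proof}

\begin{theorem}
  \label{thr:luk}
  {\L}ukasiewicz logic $\Log(\Luk)$ is $\Pi^0_1$-complete, and hence
  not recursively axiomatizable, in the language with one monadic
  letter and two individual variables.  The same holds for its full
  monadic fragment and its full two-variable fragment.
\end{theorem}

\begin{proof}
  The connectives of $\Luk$ are Lipschitz functions, and quantifiers
  do not increase uniform distances.  So rounding the values of the
  letters to multiples of $1/n$ changes the value of a given sentence
  by $O(1/n)$.  Thus a sentence is refutable over $\Luk$ if, and only
  if, it is refutable over some subchain $\{0,1/n,\dots,1\}$.  By
  Lemma~\ref{lem:finite}, all three fragments are in $\Pi^0_1$
  (cf.~\cite{Hajek02}).  Now apply Lemmas~\ref{lem:one}
  and~\ref{lem:separation}.
\end{proof}

The same two lemmas give a result for whole intervals of logics.

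\begin{theorem}
  \label{thr:interval}
  If $\mathfrak{C}$ is rich, then every logic between $\MTL$ and
  $\Lfin(\mathfrak{C})$ is undecidable in the language with one
  monadic letter and two individual variables.  In particular, $\MTL$,
  $\mathbf{BL}\forall$, $\textup{\textbf{\L}}\forall$, and
  $\mathbf{\Pi}\forall$ are $\Sigma^0_1$-complete in this language.
\end{theorem}

\subsection{Satisfiability}

A sentence is \emph{satisfiable} over $\Luk$ if it has value $1$ in
some model over $\Luk$.  This property is known to be in
$\Pi^0_1$~\cite{Ragaz81,HMN11}.  For the lower bound we must fit an
infinite grid into $[0,1]$, so we let the unit of distance vary from
cell to cell.

\begin{theorem}
  \label{thr:sat}
  Satisfiability over $\Luk$ is $\Pi^0_1$-complete in the language
  with one monadic letter and two individual variables.
\end{theorem}

\begin{proof}
  By McNaughton's theorem~\cite{McNaughton51}, every continuous
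  piecewise affine function $[0,1]^n\to[0,1]$ with integer
  coefficients is computed by a propositional formula.  So, if $\ell$
  and $\ell'$ are affine combinations of formulas with integer
  coefficients, there is a formula $|\ell|$ whose value is the
  absolute value of $\ell$ truncated at $1$.  There are also formulas
  $\langle\ell=\ell'\rangle$ and $\langle\ell\geqslant\ell'\rangle$
  that have value $1$ exactly when the indicated condition holds.
  Given $T=(t_1,\dots,t_s)$, define
  \begin{align*}
    \delta(x)&=\forall y\,|2P(y)-2P(x)-1|;\\
    \gamma(x)&=\forall y\,|P(y)+P(x)-1|;\\
    \theta_k(x)&=\langle\gamma(x)=k\delta(x)\rangle;\\
    \nu_{e,J}(x)&=\exists y\,\Bigl(\langle eP(y)=P(x)\rangle\wedge
      \langle e^2\delta(y)=\delta(x)\rangle\wedge
      \bigvee_{l\in J}\theta_l(y)\Bigr);\\
    \chi_T&=\exists x\,\bigl(\langle 8P(x)=1\rangle\wedge
      \langle 32s\,\delta(x)=1\rangle\wedge\theta_2(x)\bigr)\wedge{}\\
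    &\qquad\forall x\,\Bigl(\langle 4P(x)\geqslant 1\rangle\vee
      \bigvee_{k=1}^s\bigl(\theta_k(x)\wedge\nu_{2,H(k)}(x)\wedge
      \nu_{3,V(k)}(x)\bigr)\Bigr).
  \end{align*}
  By Lemma~\ref{lem:machine}, it suffices to show that $\chi_T$ is
  satisfiable if, and only if, $T$ is not blocked.  Let $n$ range over
  the numbers $2^i3^j$, and put $u_n=1/(8n)$ and
  $\varepsilon_n=1/(32sn^2)$.

  (``only if'') Take a model where $\chi_T$ has value $1$, and let $X$
  be the closure of the range of $P$.  The value of each formula is a
  Lipschitz function of the $P$-values of its parameters.  So we may
  replace the model with the one whose domain is $X$ and in which
  $\val{P(u)}=u$; there, all suprema are attained.  The first conjunct
  of $\chi_T$ gives $u_1\in X$ with $\delta(u_1)=\varepsilon_1$ and
  $\theta_2(u_1)=1$.  By induction, the second gives $u_n\in X$ and
  $\delta(u_n)=\varepsilon_n>0$ for every $n$.  Hence exactly one $k$
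  satisfies $\theta_k(u_n)=1$.  Assigning this $k$ to $(i,j)$, where
  $n=2^i3^j$, we obtain a tiling with $t_2$ at the origin.

  (``if'') Let $f$ be a tiling with $f(0,0)=2$, and write $f_n=f(i,j)$
  for $n=2^i3^j$.  Take the model with $\val{P(u)}=u$ on the domain
  \[
    X=\{0,\tfrac12,1\}\cup\bigcup_n
    \{u_n,\ \tfrac12+u_n+\tfrac12\varepsilon_n,\
    1-u_n-f_n\varepsilon_n\}.
  \]
  The displacements $\frac12\varepsilon_n$ and $f_n\varepsilon_n$ are
  at most $1/(32n^2)$, whereas
  $|u_n-u_{n'}|\geqslant 1/(16\min(n,n')^2)$ for $n\neq n'$.  So the
  distances from $\frac12+u_n$ and $1-u_n$ to $X$ are exactly these
  displacements.  Thus $\delta(u_n)=\varepsilon_n$ and
  $\gamma(u_n)=f_n\varepsilon_n$.  Also $\delta(0)=\gamma(0)=0$.  The
  first conjunct of $\chi_T$ is witnessed by $u_1$.  For the second,
  only $u_n$ and $0$ need checking.  At $u_n$, take $k=f_n$ and the
  witnesses $u_{2n}$ and $u_{3n}$.  At $0$, take $k=2$ and the witness
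  $0$ twice.
\end{proof}

\section{Product logic}
\label{sec:product}

A component isomorphic to $\Pi$ has room for an infinite grid with a
fixed unit of distance.  This allows us to encode the following
$\Sigma^1_1$-complete problem~\cite[Theorem~6.4]{Harel86}: given tiles
$t_1,\dots,t_p$, is there a tiling of $\nat\times\nat$ with
$f(0,j)=1$ for infinitely many $j$?  We call such a tiling
\emph{recurrent}.

Let $T=(t_1,\dots,t_{2p})$, where $t_{p+k}$ is a copy of $t_k$; the
copies will mark the leftmost column.  We use the notation of
Lemma~\ref{lem:grid}, now with the commuting polynomials $h=\xi^3$ and
$v=\xi^2$.  Put $M(x)=\bigvee_{k>p}\Tile_k(P(x))$, and let $R_T$ be
the conjunction of $\Grid(h,v)$ and
\begin{align*}
  R_1&=\forall x\,\bigl(P(x)\sand q\prec P(x)\bigr);\\
  R_2&=\forall x\exists y\,\bigl(P(y)\prec P(x)\wedge\Tile_{p+1}(P(y))\bigr);\\
  R_3&=\forall x\,\Bigl(M(x)\Rightarrow P(x)\approx q^K\vee{}\\
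     &\qquad\qquad\exists y\,\bigl(M(y)\wedge P(x)\prec P(y)\wedge
       P(x)\approx P(y)^2\bigr)\Bigr).
\end{align*}
All the terms used here are in $\Theta$, and $R_T^\ast\in\Lan_1$.

\begin{lemma}
  \label{lem:product}
  Let $\mathfrak{C}$ be a class of continuous t-norms, one of which
  has a component isomorphic to $\Pi$.  A recurrent tiling exists if,
  and only if, $R_T^\ast\notin\Log(\mathfrak{C})$.
\end{lemma}

\begin{proof}
  (``if'') Take a model over a continuous t-norm with
  $\val{R_T^\ast}<1$, and the preorder of Lemma~\ref{lem:transfer}(a).
  By $R_1$, every value $a$ of $P$ satisfies $aq<a\leqslant q$.  So
  $a$ and $q$ lie in the same component.  The powers of $q$ converge
  to the lower end of this component; hence $q^n<a$ for some $n$.

  We claim that there is no infinite sequence
  $a_0\prec a_1\prec\dots$ of values of $P$.  Otherwise, put
  $b_i=a_{i+1}\imp a_i$.  Then $b_i^3\leqslant q$, by the definition
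  of $\preceq$, and $a_i=a_{i+1}b_i$, since $a_i<a_{i+1}$.  So
  $a_0\leqslant b_0b_1\cdots b_{3n-1}\leqslant q^n$ for every $n$, a
  contradiction.

  Call a class in $C$ \emph{marked} if its index exceeds $p$.  By
  $R_3$, a marked class is either $e=[q^K]$ or the image under
  $\hat v$ of a strictly greater marked class.  By $R_2$, infinitely
  many classes have index $p+1$.  The claim now implies that $e\in C$
  and that each of these classes is $\hat v^je$ for some $j$.  So the
  tiling that Lemma~\ref{lem:grid} associates with $e$ is recurrent,
  once the copies are replaced with the original tiles.

  (``only if'') Let $f$ be a recurrent tiling.  For $n=3^i2^j$, put
  $f_n=f(i,j)$ if $i>0$, and $f_n=p+f(0,j)$ if $i=0$.  Let
  \[
    D=\{1\}\cup\{Kn,\ Kn+1,\ Kn+f_n+2 : n=3^i2^j,\ i,j\in\nat\}.
  \]
  Choose $c$ in a component isomorphic to $\Pi$; it is $n$-regular for
  every $n$.  Put $\val{P(d)}=c^d$ for $d\in D$.  Then $q=c$, and all
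  values of terms are powers of $c$.  As in Lemma~\ref{lem:one},
  $\Tile_k(\alpha)$ is true under $\leqslant$ exactly when the value
  of $\alpha$ is $c^{Kn}$ for some $n=3^i2^j$ with $f_n=k$.  The
  polynomials $h$ and $v$ multiply exponents by $3$ and $2$, so
  $\Grid(h,v)$ is true.  The sentence $R_1$ is clearly true, $R_2$ is
  true since $f$ is recurrent, and $R_3$ is true since $M$ holds
  exactly at the numbers $K2^j$.  Lemma~\ref{lem:transfer}(b) gives
  $\val{R_T^\ast}<1$.
\end{proof}

\begin{theorem}
  \label{thr:product}
  Product logic $\Log(\Pi)$ and the logic of all continuous t-norms
  are $\Pi^1_1$-complete in the language with one monadic letter and
  two individual variables, and in every larger language.
\end{theorem}

\begin{proof}
  Hardness follows from Lemma~\ref{lem:product}.  A refutable sentence
  has a countable countermodel, obtained by closing a subset of the
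  domain under choices of sequences that approach the relevant infima
  and suprema.  A countable model and a continuous t-norm are coded by
  a subset of $\nat$.  Being such a code, and giving a sentence a
  value less than $1$, are arithmetical conditions, uniformly in the
  sentence.  So refutability is in $\Sigma^1_1$.
\end{proof}

\section{G\"odel logics and logics of arbitrary chains}
\label{sec:two}

\subsection{Reduction from the tiling problem}

In an arbitrary chain, multiplication need not move us along the
order.  We therefore take two terms, $\alpha$ and $\beta$, and regard
an individual $d$ as an edge from $\alpha(d)$ to $\beta(d)$.
Ascending edges will give the unit step, descending edges the step to
the next row, and loops a single monadic predicate.  Define
\begin{align*}
  \mathit{Top}(x)&=\forall y\,(\alpha(y)\preceq\alpha(x)); &
  \mathit{End}(x)&=\mathit{Top}(x)\wedge\alpha(x)\approx\beta(x);\\
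  S(x)&=\alpha(x)\prec\beta(x)\vee\mathit{End}(x); &
  U(x)&=\beta(x)\prec\alpha(x)\vee\mathit{End}(x).
\end{align*}
For a comparison formula $A(x)$, put
\begin{align*}
  \mathsf{S}A(x)&=\exists y\,\bigl(S(y)\wedge\alpha(y)\approx\alpha(x)
    \wedge\exists x\,(\alpha(x)\approx\beta(y)\wedge A(x))\bigr);\\
  \mathsf{U}A(x)&=\exists y\,\bigl(U(y)\wedge\beta(y)\approx\alpha(x)
    \wedge A(y)\bigr).
\end{align*}
Given $T=(t_1,\dots,t_s)$, let $K=s+4$ and
\begin{align*}
  X(x)&=\exists y\,(\alpha(y)\approx\alpha(x)\wedge\beta(y)\approx\alpha(x));\\
  Z_k(x)&=X(x)\wedge\mathsf{S}X(x)\wedge\mathsf{S}^{k+2}X(x)\wedge
    \bigwedge_{1\leqslant l<k}\neg\mathsf{S}^{l+2}X(x).
\end{align*}
Let $B_T$ be the conjunction of the following sentences:
\begin{align*}
  B_0&=\forall x\forall y\,(\alpha(x)\preceq\alpha(y)\vee\alpha(y)\preceq\alpha(x))
       \wedge\forall x\exists y\,(\alpha(y)\approx\beta(x));\\
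  B_1&=\forall x\exists y\,(S(y)\wedge\alpha(y)\approx\alpha(x))\wedge
       \forall x\exists y\,(U(y)\wedge\beta(y)\approx\alpha(x));\\
  B_2&=\forall x\forall y\,\neg\bigl(\alpha(x)\prec\alpha(y)\wedge
       \alpha(y)\prec\beta(x)\bigr);\\
  B_3&=\forall x\forall y\,\bigl(U(x)\wedge U(y)\wedge\beta(x)\preceq\beta(y)
       \Rightarrow\alpha(x)\preceq\alpha(y)\bigr);\\
  B_4&=\forall x\forall y\,\bigl(U(x)\wedge U(y)\wedge\beta(x)\prec\beta(y)
       \Rightarrow\alpha(x)\prec\alpha(y)\vee\mathit{Top}(x)\bigr);\\
  B_5&=\forall x\forall y\,\bigl(U(x)\wedge\alpha(x)\preceq\alpha(y)
       \Rightarrow\exists x\,(U(x)\wedge\alpha(x)\approx\alpha(y))\bigr);\\
  B_6&=\exists x\,Z_2(x)\wedge\forall x\bigwedge_{k=1}^s\Bigl(Z_k(x)\Rightarrow
       \bigvee_{l\in H(k)}\mathsf{S}^KZ_l(x)\wedge
       \bigvee_{l\in V(k)}\mathsf{U}Z_l(x)\Bigr).
\end{align*}

\begin{lemma}
  \label{lem:edges}
  If $B_T$ is true in some interpretation, then $T$ is not blocked.
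  If $T$ is closed, then $B_T$ is true in an interpretation in which
  $D$ is finite and $W$ is a finite linear order, all of whose
  elements are values of $\alpha$.
\end{lemma}

\begin{proof}
  Let $B_T$ be true.  By $B_0$, the classes $[\alpha(d)]$ form a
  linear order $C$ that contains all the classes $[\beta(d)]$.  We
  call its greatest element, if there is one, the \emph{top}.  Put
  $\sigma[\alpha(d)]=[\beta(d)]$ for $d$ satisfying $S$, and
  $\tau[\beta(d)]=[\alpha(d)]$ for $d$ satisfying $U$.

  By $B_1$ and $B_2$, $\sigma$ is a total function that fixes the top
  and sends every other element to its immediate successor.  By $B_1$
  and $B_3$, $\tau$ is a total monotone function, and
  $\tau a\geqslant a$ by the definition of $U$.  By $B_4$, $a<b$
  implies $\tau a<\tau b$ unless $\tau a$ is the top.  By $B_5$, the
  range of $\tau$ is upward closed.

  We show that $\sigma\tau a=\tau\sigma a$.  If $\tau a$ is the top,
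  then so are both sides.  Otherwise $a$ is not the top either, so
  $a<\sigma a$ and $\tau a<\tau\sigma a$.  Hence
  $\sigma\tau a\leqslant\tau\sigma a$.  Also, $\sigma\tau a=\tau b$
  for some $b$, and $b>a$ by monotonicity.  So $\sigma a\leqslant b$
  and $\tau\sigma a\leqslant\tau b=\sigma\tau a$.

  The truth of $X(d)$ depends only on $a=[\alpha(d)]$.  If $A$ has
  this property, then $\mathsf{S}A$ and $\mathsf{U}A$ say that $A$
  holds at $\sigma a$ and at $\tau a$, respectively.  So the formulas
  $Z_k$ define disjoint subsets of $C$.  Take $a$ satisfying $Z_2$.
  By $B_6$, each element $\sigma^{Ki}\tau^ja$ satisfies a unique
  $Z_k$, and assigning this $k$ to $(i,j)$ gives a tiling with $t_2$
  at the origin.

  Now let $T$ be closed, with $m$ and $k_0,\dots,k_N$ as
  in~\eqref{eq:list}.  On $W=\{0,\dots,KN\}$, put
  $\sigma a=\min(a+1,KN)$ and $\tau a=\min(a+Km,KN)$.  Let
  \begin{align*}
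    Y&=\{Ki,\ Ki+1,\ Ki+k_i+2 : 0\leqslant i<N\}\cup\{KN\},\\
    D&=\{(a,\sigma a),\ (\tau a,a) : a\in W\}\cup\{(a,a) : a\in Y\},
  \end{align*}
  and let $\alpha$ and $\beta$ be the two projections.  Then $S$ holds
  exactly at the pairs $(a,\sigma a)$, and $U$ exactly at the pairs
  $(\tau a,a)$.  So $B_0,\dots,B_5$ are true.  The formula $X$ defines
  $Y$, and $Z_k$ defines $\{Ki : i\leqslant N,\ k_i=k\}$; for $i=N$,
  this uses $\sigma(KN)=KN$ and $k_N=1$.  So $B_6$ follows from
  $k_0=2$ and~\eqref{eq:list}.
\end{proof}

Take $\alpha=P(x)$, $\beta=Q(x)$, $\Theta=\{\alpha,\beta\}$, and
$q=\exists x\,P(x)$.  Then $B_T^\ast\in\Lan_2$.  Call a class of
chains \emph{unbounded} if, for every $n$, it has a member with at
least $n$ elements.

\begin{lemma}
  \label{lem:two}
  If $T$ is blocked, then $B_T^\ast\in\MTL$.  If $T$ is closed and
  $\mathfrak{C}$ is unbounded, then
  $B_T^\ast\notin\Lfin(\mathfrak{C})$.
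\end{lemma}

\begin{proof}
  The first claim follows from Lemmas~\ref{lem:transfer}(a)
  and~\ref{lem:edges}.  For the second, take the finite interpretation
  of Lemma~\ref{lem:edges}, and let $n=|W|$.  Choose elements
  $a_1<\dots<a_n<1$ of a chain in $\mathfrak{C}$, and put
  \[
    c=\max\bigl(\{a_n\}\cup\{a_j\imp a_i : i<j\}\bigr).
  \]
  Then $c<1$, and $c\imp a_i\leqslant a_n\imp a_i\leqslant c$ for
  $i<n$.  Identify $W$ with $a_1<\dots<a_{n-1}<c$, and let $P$ and $Q$
  be the maps interpreting $\alpha$ and $\beta$.  In this model $q=c$,
  and Lemma~\ref{lem:transfer}(b) applies.
\end{proof}

\begin{theorem}
  \label{thr:godel}
  In the language with two monadic letters and two individual
  variables, $\Log(\Go)$ is $\Sigma^0_1$-complete and
  $\Log(\Go_\uparrow)$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:two} and~\ref{lem:separation}, we need only the
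  upper bounds.  The logic $\Log(\Go)$ is recursively axiomatizable.
  Suppose that a sentence has value $a<1$ in a model over
  $\Go_\uparrow$.  The map that sends all values above $a$ to $1$ and
  fixes the others preserves the connectives, infima, and suprema.  So
  the sentence is refutable over a finite subchain of $\Go_\uparrow$.
  By Lemma~\ref{lem:finite}, the monadic fragment of
  $\Log(\Go_\uparrow)$ is in $\Pi^0_1$.
\end{proof}

We can now classify the logics of all classes of chains.

\begin{theorem}
  \label{thr:dichotomy}
  Let $\mathfrak{C}$ be a class of chains.  If $\mathfrak{C}$ is
  unbounded, then every logic between $\MTL$ and
  $\Lfin(\mathfrak{C})$, in particular $\Log(\mathfrak{C})$, is
  undecidable in the language with two monadic letters and two
  individual variables.  Otherwise, both the monadic and the
  two-variable fragments of $\Log(\mathfrak{C})$ are decidable.
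\end{theorem}

\begin{proof}
  The first claim follows from Lemmas~\ref{lem:two}
  and~\ref{lem:separation}.  If $\mathfrak{C}$ is not unbounded, then,
  up to isomorphism, it consists of finitely many finite chains, and
  Lemma~\ref{lem:finite} applies.
\end{proof}

\subsection{Fragments with a single letter}

The second letter in Theorems~\ref{thr:godel} and~\ref{thr:dichotomy}
cannot be eliminated.

\begin{proposition}
  \label{prop:decidable}
  The logics $\Log(\Go)$ and $\Log(\Go_\uparrow)$ are decidable in the
  language with one monadic letter and any number of variables.
\end{proposition}

\begin{proof}
  Let $\mathfrak{A}$ be either chain.  Identifying individuals with
  the same value of $P$, we may assume that the domain is a non-empty
  set $X\subseteq\mathfrak{A}$ and that $\val{P(a)}=a$.  The
  connectives, as well as infima and suprema of definable sets, are
  definable from the order.  So, by induction on $\varphi$, the
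  relation $\val{\varphi(a_1,\dots,a_n)}=b$ is defined in
  $(\mathfrak{A},<,X)$ by a first-order formula that is computable
  from $\varphi$ and independent of $X$.  Thus validity reduces to the
  universal monadic second-order theory of the order of
  $\mathfrak{A}$.  This theory is decidable for the real
  line~\cite{BG85}, and hence for $[0,1]$.  It is decidable for
  $\omega$~\cite{Buchi62}, and hence for the order type $\omega+1$ of
  $\Go_\uparrow$.
\end{proof}

Together with Theorem~\ref{thr:interval}, this gives the following.

\begin{corollary}
  The logic of a continuous t-norm is decidable in the language with
  one monadic letter and two individual variables if, and only if, the
  t-norm is $\Go$.
\end{corollary}

\section{The logic $\mathbf{QLC}$}
\label{sec:qlc}

In this section, formulas do not contain $\sand$ and are evaluated in
intuitionistic Kripke models with expanding domains.  The
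intuitionistic predicate logic $\mathbf{QInt}$ is the logic of all
such models.  The logic $\mathbf{QLC}$ extends it with the schema
$(\varphi\imp\psi)\vee(\psi\imp\varphi)$.  It is contained in the set
$\mathbf{QLC}_{\mathrm{fin}}$ of sentences true in all linearly
ordered models with finitely many worlds and individuals.

Adding the constant domain schema to $\mathbf{QLC}$ gives G\"odel
logic, to which Proposition~\ref{prop:decidable} applies.  With
expanding domains, however, we can store information in the world at
which an individual first appears, and then one letter suffices.  For
a formula $\varphi$ in which $y$ is not free, put
\[
  \mathsf{N}\varphi=\forall y\,\bigl(P(y)\vee(P(y)\imp\varphi)\bigr).
\]
We use the sentence $B_T$ with $q=\exists x\,P(x)$ and the terms
\[
  \alpha(x)=\exists y\,(P(y)\leftrightarrow\mathsf{N}P(x)),\qquad
  \beta(x)=\exists y\,(P(y)\leftrightarrow\mathsf{N}\mathsf{N}P(x)).
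\]
Then $B_T^\circ\imp q$ belongs to $\Lan_1$.

\begin{lemma}
  \label{lem:qlc}
  If $T$ is blocked, then $B_T^\circ\imp q\in\mathbf{QInt}$.  If $T$
  is closed, then $B_T^\circ\imp q\notin\mathbf{QLC}_{\mathrm{fin}}$.
\end{lemma}

\begin{proof}
  Suppose that $w\models B_T^\circ$ and $w\not\models q$ in some
  Kripke model.  Let $D$ be the domain of $w$, and let $W$ be the set
  of the formulas $\alpha(d)$ and $\beta(d)$ with $d\in D$.  Put
  $\varphi\preceq\psi$ if $w\models\varphi\imp\psi$; this is a
  preorder.  Since $w\not\models q$, every literal whose translation
  holds at $w$ is true in this interpretation.  By induction, the same
  holds for all comparison formulas.  So $B_T$ is true and, by
  Lemma~\ref{lem:edges}, $T$ is not blocked.

  Now let $T$ be closed, and take the finite interpretation of
  Lemma~\ref{lem:edges}.  Write $D=\{d_1,\dots,d_e\}$, and identify
  $W$ with $\{1,\dots,n\}$ so that $a\preceq b$ means $b\leqslant a$.
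  Let $a_i$ and $b_i$ be the values of the two terms at $d_i$.  We
  define a Kripke model on the worlds $0<1<\dots<n+3e$.  The table
  gives, for each individual $d$, the world where it first appears and
  the first world $\pi(d)$ where $P(d)$ holds:
  \[
    \begin{array}{l|cccc}
      \text{individual} & d_i & d_i' & d_i'' & d_\ast\\
      \hline
      \text{appears at} & 0 & a_i & b_i & 1\\
      \pi & n+3i & n+3i-1 & n+3i-2 & 1
    \end{array}
  \]
  The domain of the world $0$ is $D$, and $q$ holds at every world
  except $0$.

  Suppose that a formula $\varphi$ with parameters from $D$ holds
  exactly from the world $t$ on.  Then $\mathsf{N}\varphi$ fails at
  $w$ if, and only if, some world $w'\geqslant w$ contains an
  individual $d$ with $w'<\pi(d)<t$.  So, if the world $t-2$ contains
  an individual with $\pi(d)=t-1$, then $\mathsf{N}\varphi$ holds
  exactly from $t-1$ on.  All individuals have appeared by the world
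  $n$.  Hence $\mathsf{N}P(d_i)$ holds exactly from $\pi(d_i')$ on,
  and $\mathsf{N}\mathsf{N}P(d_i)$ exactly from $\pi(d_i'')$ on.

  If $w\geqslant a_i$, then $d_i'$ witnesses $\alpha(d_i)$ at $w$.  If
  $w<a_i$, then $w<\pi(d_i')$, so a witness $d$ would have to satisfy
  $\pi(d)=\pi(d_i')$.  Only $d_i'$ does so, and it has not yet
  appeared.  Thus $\alpha(d_i)$ holds exactly from $a_i$ on.
  Likewise, $\beta(d_i)$ holds exactly from $b_i$ on.  Consequently,
  an implication between two such formulas holds at $0$ if, and only
  if, the corresponding atom is true in the interpretation.

  At every world other than $0$, the sentence $q$ holds, and therefore
  so does the translation of every comparison formula, for all values
  of its variables.  (An empty disjunction is understood here as
  $\neg(\alpha(x)\preceq\alpha(x))$.)  It follows by induction that
  the translation of every true comparison formula with parameters
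  from $D$ holds at $0$.  So $0\models B_T^\circ$, while
  $0\not\models q$.
\end{proof}

Lemmas~\ref{lem:qlc} and~\ref{lem:separation} give our last result.

\begin{theorem}
  \label{thr:qlc}
  The logic $\mathbf{QLC}$ is $\Sigma^0_1$-complete in the language
  with one monadic letter and two individual variables.  Every logic
  between $\mathbf{QInt}$ and $\mathbf{QLC}_{\mathrm{fin}}$ is
  undecidable in this language.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

For {\L}ukasiewicz logic, G\"odel logic, and $\mathbf{QLC}$, the
undecidable fragments found here are minimal.  With one variable,
these logics are decidable~\cite{Rutledge59,CMRR17,CMRT22}.  With one
monadic letter fewer, they are either propositional or covered by
Proposition~\ref{prop:decidable}.

We leave two questions open.  First, which classes of chains have a
decidable fragment with a single monadic letter?  By
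Theorem~\ref{thr:interval}, such a class is not rich.  Second, what is
the exact complexity of the monadic fragment for a continuous t-norm,
other than $\Luk$ and $\Go$, that has no component isomorphic to
$\Pi$?  For these t-norms we have proved only undecidability.

\end{document}
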